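\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Expected Number of $p$-adic Roots for an Arbitrary Coefficient Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shmueli proved that a random monic polynomial of degree $n$, with i.i.d.\ coefficients that lie in $\ZZ_p$ and are non-constant modulo $p$, has on average $(p-1)/(p+1)+O(n^{-1/4+\eps})$ roots in $\ZZ_p^\times$. We find the asymptotics of this average for every non-constant law on $\QQ_p$. Unless the law is carried by one coset of $1+p\ZZ_p$, the average is given by an integral formula in the characteristic function of the law, with error $O(n^{-1+\eps})$. For every bounded law it is asymptotically periodic in $n$. For an unbounded law with a finite second moment it never converges. Thus, among laws with a finite second moment, Shmueli's hypothesis is necessary up to scaling.
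\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\dots,\xi_{n-1}$ be independent copies of a random element $\xi$ of a field, put $\xi_n=1$, and let
\[
f(X)=\xi_0+\xi_1X+\dots+\xi_{n-1}X^{n-1}+X^n .
\]
Write $C_E(f)$ for the number of distinct roots of $f$ in a set $E$. We are interested in how the mean number of roots depends on the law of $\xi$.

Over $\RR$, Kac \cite{Kac43} found the asymptotics $\frac2\pi\log n$ for Gaussian coefficients, and Ibragimov and Maslova \cite{IM71} extended it to centered laws of finite variance. For stable laws the constant changes, and Logan and Shepp \cite{LS68} expressed it as an integral. S\"oze \cite{Soz17} proved a logarithmic upper bound valid for all laws. Over finite fields, universality was established by Breuillard and Varj\'u \cite{BV19} and by He, Pham and Xu \cite{HPX23}.

Over $\QQ_p$, Haar distributed coefficients were treated by Evans \cite{Eva06}, Caruso \cite{Car22}, and Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG22}. The first result for general laws is due to Shmueli \cite[Theorem~1]{Shm23}. Under the hypothesis
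\begin{equation}\label{eq:H}
\xi\in\ZZ_p\text{ almost surely, and }\xi\bmod p\text{ is non-constant,}\tag{H}
\end{equation}
he proved that
\begin{equation}\label{eq:shmueli}
\Ex[C_{\QQ_p}(f)]=\Ex[C_{\QQ_p\setminus\ZZ_p^\times}(f)]+\frac{p-1}{p+1}+O(n^{-1/4+\eps}).
\end{equation}
He later obtained the higher moments with the same error term \cite{Shm22}. Shen proved universality of the joint statistics of unit roots in finite extensions of $\QQ_p$ \cite{She26a}, and found the sparsity thresholds for it \cite{She26b}. In all these works the coefficients satisfy \eqref{eq:H}.

Here we remove \eqref{eq:H}. The first term on the right of \eqref{eq:shmueli} is not universal even under \eqref{eq:H}, and we keep it as it stands. The problem is to find what replaces $(p-1)/(p+1)$.

Let $v$ and $|\cdot|$ be the $p$-adic valuation and absolute value, and normalize Haar measure so that $\ZZ_p$ has mass $1$. Let $\psi$ be the standard additive character of $\QQ_p$, with kernel $\ZZ_p$, and let $\Omega$ be the group of roots of unity in $\QQ_p$. Let $U_0,\dots,U_n$ be independent of each other and of $f$, with $U_i$ uniform on $i+2\ZZ_p$. For odd $p$ this set is just $\ZZ_p$. For $y\colon\ZZ_p\to\QQ_p$ put
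\begin{equation}\label{eq:Psi}
\Psi[y](a)=\sum_{\omega\in\Omega}\ \prod_{i=0}^n\Ex\big[\psi(a\omega^i\xi_i\,y(U_i))\big].
\end{equation}
The factors with $i<n$ are averages of the characteristic function of $\xi$, and they are periodic in $i$. We use the functions
\[
y_m(u)=1+2p^mu\quad(m\in\ZZ),\qquad y_{j,z}(u)=\big(1+p^j(z-2u)\big)\exp(2p^ju)\quad(j\ge1,\ z\in\ZZ_p).
\]
Put $\Psi_m=\Psi[y_m]$, $\Psi_j^*=\int_{\ZZ_p}\Psi[y_{j,z}]\,dz$, and
\begin{equation}\label{eq:Lambda}
\Lambda_n=\frac{p(p-1)}{p+1}\sum_{j\ge1}p^{-j}\int_{\QQ_p}\big(\Psi_{2j-1}+\Psi_{2j}-\Psi_{1-j}-\Psi^*_j\big)(a)\,\frac{da}{|a|}.
\end{equation}
We will see that the sum and the integrals converge absolutely.

\begin{thm}\label{thm:main}
Let $\xi$ have any law on $\QQ_p$, and let $\tau=1-\max_{b\ne0}\Pr(\xi\in b(1+p\ZZ_p))$. If $n\ge2$ and $\tau n\ge\log^6n$, then
\[
\Ex[C_{\QQ_p}(f)]=\Ex[C_{\QQ_p\setminus\ZZ_p^\times}(f)]+\Lambda_n+O\Big(\frac{\log^{11}n}{n}\Big).
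\]
The implied constant depends on $p$ alone.
\end{thm}

No moment is assumed, and the law may vary with $n$. In this uniform statement the error cannot be replaced by $o(1/n)$, see Appendix~\ref{app}. For a fixed law the theorem applies to all large $n$ unless $\tau=0$. Laws with $\tau=0$ are bounded, so the next theorem completes the list of non-constant laws. Put
\[
W(b)=\int_{\ZZ_p}|b+u|\,du=\begin{cases}p/(p+1),&|b|\le1,\\ |b|,&|b|>1.\end{cases}
\]

\begin{thm}\label{thm:bounded}
Let $\xi$ be bounded and non-constant, and let $b+\varrho\ZZ_p$ be the smallest ball that contains it almost surely. Put
\[
D_n(X)=\frac{X^n+b(1+X+\dots+X^{n-1})}{\varrho},\qquad
\Pi_n=\int_{\ZZ_p^\times}\one_{|D_n(x)|\le1}\,W(D_n'(x))\,dx .
\]
Then $\Pi_n$ is periodic in $n$, and
\[
\Ex[C_{\QQ_p}(f)]=\Ex[C_{\QQ_p\setminus\ZZ_p^\times}(f)]+\Pi_n+O(n^{-3/4}),
\]
with a constant depending on $p$ and the law.
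\end{thm}

Under \eqref{eq:H} we have $D_n\in\ZZ_p[X]$ and $\Pi_n=(p-1)/(p+1)$, so Theorem~\ref{thm:bounded} contains \eqref{eq:shmueli}.

By analogy with the real case, one might expect boundedness to be replaceable by a moment condition. Theorem~\ref{thm:main} implies that this fails however light the tails are.

\begin{thm}\label{thm:iff}
Let $\xi$ be non-constant with $\Ex|\xi|^2<\infty$. If $\xi$ is unbounded, then $\Ex[C_{\ZZ_p^\times}(f)]$ has no limit as $n\to\infty$. Moreover, $\Ex[C_{\ZZ_p^\times}(f)]\to(p-1)/(p+1)$ if and only if $p^m\xi$ satisfies \eqref{eq:H} for some $m\ge0$.
\end{thm}

We do not know whether the last equivalence holds without the moment assumption. We record two special cases of our estimates. The first is the case of Littlewood polynomials excluded by \eqref{eq:H}. The second identifies the error in \eqref{eq:shmueli} up to $O(n^{-1+\eps})$.

\begin{cor}\label{cor:examples}
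\begin{enumerate}
\item Let $p=2$ and let $\xi$ be uniform on $\{\pm1\}$. Then $\Ex[C_{\QQ_2}(f)]=\Pi_n+O(n^{-3/4})$, where $\Pi_n=0,1,0,\frac13$ for $n\equiv0,1,2,3\pmod 4$ respectively.
\item Let $p$ be odd and assume \eqref{eq:H}. Put $\phi(s)=\frac{p+2}{p+1}-p^{-\lceil s/2\rceil}-\frac{1}{p+1}p^{-\lfloor s/2\rfloor}$ for $0\le s\le\infty$. Then
\[
\Ex[C_{\ZZ_p^\times}(f)]=\sum_{\omega\in\Omega}\Ex\big[\phi(v(f(\omega)))\big]+O(n^{-1}\log^4n).
\]
\end{enumerate}
\end{cor}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Without \eqref{eq:H}, a few coefficients may dominate all the others, and then $f$ does not resemble a polynomial with Haar distributed coefficients. We make the \emph{exponents} Haar distributed instead. That is, we compare
\[
f_\omega(t)=f(\omega e^t)=\sum_{i=0}^n\xi_i\omega^ie^{it}
\qquad\text{with}\qquad
F_\omega(t)=\sum_{i=0}^n\xi_i\omega^ie^{U_it}.
\]
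The mean number of zeros of $F_\omega$ can be computed exactly, and its sum over $\omega$ is $\Lambda_n$. For the comparison we split the coefficients by size. The few large ones sit at nearly independent uniform positions, which we couple with the $U_i$. The remaining ones are either negligible or generate a rapidly mixing random walk. A quantitative form of Sard's theorem shows that the small discrepancies rarely change the number of zeros.

Several ingredients come from earlier work. The Fourier analysis of the walk follows \cite{CDG87,BV19,Shm23}, and the $p$-adic Kac--Rice method is that of \cite{Eva06,Car22}. Random rearrangement of the coefficients was used for real roots in \cite{Soz17}.

Section~\ref{sec:series} concerns zeros of power series, and Section~\ref{sec:model} treats $F_\omega$. The random walk is studied in Section~\ref{sec:walk}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Sections~\ref{sec:bounded} and~\ref{sec:unbounded} contain the proofs of the other results.

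\section{Zeros of $p$-adic power series}\label{sec:series}

Until the end of Section~\ref{sec:main}, implied constants depend only on $p$. We assume that $n$ is large and write $\ell=\log n$. Let $q=p$ for odd $p$ and $q=4$ for $p=2$. Let $w=\#\Omega$, so that $w$ is even and $w\ZZ_p=2\ZZ_p$. Every unit is uniquely $\omega e^t$ with $\omega\in\Omega$ and $t\in q\ZZ_p$. The letter $V$ denotes a uniform element of $\ZZ_p$, independent of everything else. For the basic facts below see \cite{Rob00}.

Put $R=p^{1/3}/q$, which is less than the radius of convergence of $\exp$. Let $\cA\subset\cA_0$ be the rings of series $A=\sum a_mt^m\in\QQ_p[[t]]$ that converge on the closed discs of $\CC_p$ of radii $R$ and $1/q$ respectively. They carry the multiplicative norms
\[
\|A\|=\max_m|a_m|R^m,\qquad \|A\|_0=\max_m|a_m|q^{-m}.
\]
We have $\|A'\|_0\le q\|A\|_0$. On $q\ZZ_p$ the function $A$ is bounded by $\|A\|_0$ and is $q\|A\|_0$-Lipschitz. For $u\in\ZZ_p$, both $e^{ut}$ and $(e^{ut}-1)/(ut)$ are units of $\cA$, of norm $1$ in both norms.

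Let $N(A)$ be the number of distinct zeros of $A$ in $q\ZZ_p$. Thus $C_{\ZZ_p^\times}(f)=\sum_\omega N(f_\omega)$. By Weierstrass preparation, the number $\bar N(A)$ of zeros of $A\ne0$ in $\{t\in\CC_p:|t|\le1/q\}$, with multiplicity, is the last $m$ with $|a_m|q^{-m}=\|A\|_0$. Hence
\begin{equation}\label{eq:strassman}
N(A)\le\bar N(A)\le3\log_p(\|A\|/\|A\|_0).
\end{equation}
We also use the change of variables formula (cf.\ \cite[Proposition~2.3]{Eva06}): if $t\varphi(t)\in\cA$, then
\begin{equation}\label{eq:area}
\Ex\,\#\{t\in q\ZZ_p\setminus\{0\}:\varphi(t)+V=0\}=\int_{q\ZZ_p}\one_{|\varphi(t)|\le1}|\varphi'(t)|\,dt.
\end{equation}

A \emph{$\delta$-perturbation} is a series $B\in\cA_0$ with $B(0)=0$ and $\|B\|_0\le\delta$. We call $A$ \emph{$\delta$-stable} if $N(A+B)=N(A)$ for all $\delta$-perturbations $B$. This property is unchanged when we add a $\delta$-perturbation to $A$ or multiply $A$ by a unit of norm $1$.

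\begin{lem}\label{lem:sard}
Let $A\in\cA$ and $\delta>0$. The set of $u\in\QQ_p$ for which $A-ut$ is not $\delta$-stable has measure $O(\delta\log^2(2+\|A\|/\delta))$.
\end{lem}

\begin{proof}
Since $|a_m|q^{-m}\le\|A\|p^{-m/3}$, after removing a $\delta$-perturbation we may assume that $A$ is a polynomial of degree at most $d$, where $1\le d\ll\log(2+\|A\|/\delta)$. A zero at $t=0$ is not affected by perturbations. With $\varphi=A/t$, the other zeros of $A-ut+B$ are the solutions of
\begin{equation}\label{eq:level}
\varphi(t)+B(t)/t=u .
\end{equation}
The function $B/t$ is bounded by $q\delta$ and is $q^2\delta$-Lipschitz. Let $Q(t)=t^2\varphi'(t)=\sum(m-1)a_mt^m$. If $Q=0$, then \eqref{eq:level} has no solution for $|u-a_1|>q\delta$, and we are done.

Otherwise let $\Sigma\subset\CC_p$ consist of $0$ and the roots of $Q$. For $t\in q\ZZ_p\setminus\{0\}$ let $\rho=\rho(t)\le|t|$ be the distance from $t$ to $\Sigma$. On the open disc of radius $\rho$ about $t$ the function $|\varphi'|$ is constant. So if $\rho>0$ and $\varphi(t+z)=\sum\varphi_mz^m$, then
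\begin{equation}\label{eq:cauchy}
|\varphi_m|\rho^{m-1}\le m\,|\varphi'(t)|\qquad(m\ge1).
\end{equation}
Call $t$ \emph{regular} if $|\varphi'(t)|\rho>p^3q\delta$.

The regular points are partitioned into balls $\{t'\in\QQ_p:|t'-t|\le\rho(t)/p^2\}$. By \eqref{eq:cauchy}, and since $|\varphi'(t)|>q^2\delta$, the map $\varphi+B/t$ multiplies all distances in such a ball by $|\varphi'(t)|$. It is therefore a bijection onto a ball of radius greater than $q\delta$, and this image does not depend on $B$. So the number of regular solutions of \eqref{eq:level} does not depend on $B$.

Now let $t$ be irregular. Suppose first that $\rho<|t|$, and take $\zeta\in\Sigma\setminus\{0\}$ with $|\zeta-t|=\rho$. For $m\ge d$ the numbers $|\varphi_m|\rho^m=|a_0/t|(\rho/|t|)^m$ do not increase, so \eqref{eq:cauchy} gives $|\varphi(t)-\varphi(\zeta)|\le d|\varphi'(t)|\rho$. Suppose next that $\rho=|t|$. Then $|Q(z)|\le|Q(t)|$ for all $|z|\le|t|$ in $\CC_p$. Hence each term of $Q(t)$ has absolute value at most $|Q(t)|$, and $|\varphi(t)-a_1|\le d|\varphi'(t)|\rho$.

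Thus \eqref{eq:level} has no irregular solution for any $B$, unless $u$ is within $dp^3q\delta$ of one of at most $d+1$ fixed points of $\CC_p$. These $u$ have measure $O(d^2\delta)$.
\end{proof}

The next lemma lets us truncate the number of zeros. It needs no assumption on the law.

\begin{lem}\label{lem:tail}
With probability $1-O(n^{-2})$ we have $N(f_\omega)=O(\ell)$.
\end{lem}

\begin{proof}
Put $\eps=(q(n+1))^{-5}$. We start with an inequality of Tur\'an type: if $P=\sum b_iX^i$ has degree at most $n+1$ and at most six terms, then
\begin{equation}\label{eq:turan}
\|P(\omega e^t)\|_0\ge\eps\max_i|b_i| .
\end{equation}
Indeed, the product of the operators $\frac{d}{dt}-i'$, over the exponents $i'\ne i$ of $P$, has norm at most $q^5$. It sends $P(\omega e^t)$ to $b_i\omega^ie^{it}\prod(i-i')$.

Condition on the multiset of $\xi_0,\dots,\xi_{n-1}$, let $c$ be one ordering of it, and put $r=\max_{i\le n}|\xi_i|$. By \eqref{eq:strassman} it suffices to show that $\|f_\omega\|_0<\eps^2r$ has probability $O(n^{-2})$. Call $i$ and $i'$ equivalent if $|c_i-c_{i'}|<\eps r$.

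Suppose that some class has at least $n-1$ elements. Then $(X-1)f$ has at most five coefficients of absolute value at least $\eps r$, and the largest has absolute value $r$ by Gauss's lemma. So \eqref{eq:turan} gives $\|f_\omega\|_0\ge\eps r$.

Otherwise there is a union $J$ of classes with $n/3\le\#J\le n-2$. Fix distinct $i_1,i_2\notin J$. For each pair $j_1<j_2$ in $J$, rearrange $c$ by swapping $i_1$ with $j_1$ and $i_2$ with $j_2$. Any two of these $\binom{\#J}2$ vectors differ in at most six places, and by at least $\eps r$ in one place. Apply one uniformly random permutation to all of them. Each then has the conditional law of $(\xi_i)_{i<n}$, and by \eqref{eq:turan} at most one of them gives $\|f_\omega\|_0<\eps^2r$. The probability is therefore at most $\binom{\#J}2^{-1}$.
\end{proof}

From now on $L$ is a sufficiently large constant multiple of $\ell$, and $N_L=\min(N,L)$. Since $N(f_\omega)\le n$,
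\begin{equation}\label{eq:trunc}
\Ex[N(f_\omega)]=\Ex[N_L(f_\omega)]+O(1/n).
\end{equation}

\section{Exponential sums with random exponents}\label{sec:model}

Fix $c_0,\dots,c_n\in\QQ_p$ with $r=\max|c_i|>0$, and let
\[
F(t)=\sum_{i=0}^nc_ie^{U_it},\qquad S=F(0).
\]
Put $\lambda[y]=\Ex[v(\sum_ic_iy(U_i))]$, $\lambda_m=\lambda[y_m]$ and $\lambda_j^*=\int_{\ZZ_p}\lambda[y_{j,z}]\,dz$. Let $\kappa=(p-1)^2/(p+1)$.

\begin{prop}\label{prop:model}
We have
\begin{equation}\label{eq:valuations}
\Ex[N(F)]=\kappa\sum_{j\ge1}p^{-j}\big(\lambda_{2j-1}+\lambda_{2j}-\lambda_{1-j}-\lambda_j^*\big).
\end{equation}
Consequently $\sum_\omega\Ex[N(F_\omega)]=\Lambda_n$, for every $n$ and every law of $\xi$.
\end{prop}

We need three lemmas. All statements of this section are invariant under scaling of the $c_i$, so in the proofs we assume that $r=1$ and $c_{i_0}=1$ for some $i_0$.

\begin{lem}\label{lem:F}
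\begin{enumerate}
\item $\Pr(\bar N(F)>m)=O(p^{-m/3})$.
\item The probability that $F$ is not $r\delta$-stable is $O(\delta\log^2(2+1/\delta))$.
\item Almost surely, all zeros of $F$ in $q\ZZ_p\setminus\{0\}$ are simple.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\|F\|\le1$ and $\|F\|_0\ge|F'(0)|/q$, and $F'(0)$ is uniform on a coset of $2\ZZ_p$. So (1) follows from \eqref{eq:strassman}.

For (2) and (3) we may assume that $\delta\le1/q$. If $|S|>1/q$, then $F$ and its perturbations have no zeros. Otherwise $\|F\|\le R$. Condition on all exponents but $U=U_{i_0}$. Then $G=e^{Ut}-F$ is fixed and $\|G-1\|\le R$, so $A=\log G\in\cA$ and $\|A\|\le R$. For a $\delta$-perturbation $B$, the zeros of $F+B$ are those of $A-Ut+\log(1-B/G)$, and the last term is again a $\delta$-perturbation. So Lemma~\ref{lem:sard} gives (2). A multiple zero $t\neq0$ makes $U$ one of the finitely many critical values of $A/t$, which gives (3).
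\end{proof}

\begin{lem}\label{lem:mult}
Let $j\ge1$, and let $U$ be uniform on $\ZZ_p$ or on a coset of $2\ZZ_p$ in $\ZZ_p$.
\begin{enumerate}
\item If $\beta\in\QQ_p$ and $v(1+\beta)<j$, then $(1+2p^j\beta U)\exp(2p^jU)$ has the law of $y_m(U)$, where $m=j+v(1+\beta)$.
\item The law of $y_{j,z}(U)$ is a mixture of uniform laws on balls of radius $|2|p^{-2j-2d-1}$, where $d=v(z-2U)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(1+\beta s)e^s=\sum_i(1+i\beta)s^i/i!$. On $2p^j\ZZ_p$, the difference quotients of a term with $i\ge2$ have absolute value at most
\[
\max(1,|\beta|)\,|2p^j|^{i-1}/|i!|\le\max(1,|\beta|)\,p^{-j}<|1+\beta| .
\]
So the function in (1) is $y_m\circ\iota$, where $\iota$ is an isometry of $\ZZ_p$ fixing $0$. Such an isometry preserves the law of $U$.

For (2), the function $v(z-2u)$ has a constant value $d$ on $u_0+p^{d+1}\ZZ_p$, where $d=v(z-2u_0)$. On this ball
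\[
y_{j,z}(u_0+p^{d+1}u)=y_{j,z}(u_0)\,(1+2p^{j'}\beta u)\exp(2p^{j'}u),
\]
with $j'=j+d+1$ and $\beta=-1/(1+p^j(z-2u_0))$. Here $y_{j,z}(u_0)$ is a unit and $v(1+\beta)=j+d$, so (1) applies.
\end{proof}

Since $\Pr(d\ge i)=O(p^{-i})$, part (2) gives
\begin{equation}\label{eq:decay}
|\Ex[\psi(a\,y(U))]|\ll p^j|a|^{-1/2}
\end{equation}
for $y=y_{j,z}$. The same bound is clear for $y=y_m$ with $m\le2j$. By conditioning on all exponents but $U_{i_0}$, we also see that the valuations defining $\lambda_m$ and $\lambda^*_j$ have mean absolute value $O(1+|m|)$ and $O(j)$ respectively. Here and below, $|m|$ and $|m-j|$ are ordinary absolute values of indices.

\begin{lem}\label{lem:shell}
The expected number of zeros $t\in\QQ_p$ of $F$ with $|t|=|2p^j|$ is
\[
Z_j=\kappa\Big(\sum_{m<2j}(1-p^{-1})p^{-|m-j|}(\lambda_j-\lambda_m)+p^{-j}(\lambda_j-\lambda_j^*)\Big).
\]
\end{lem}

\begin{proof}
For $s\ge1$, summing over the spheres $|\beta|=p^i$ gives
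\[
K_s(x):=\frac{p(p-1)}{p+1}\int_{|\beta|>p^{-s}}\big(v(x)-v(x+\beta)\big)\frac{d\beta}{|\beta|^2}
=\frac{p^s\big(p+(p-1)(v(x)-s)\big)}{p+1}\,\one_{v(x)\ge s}.
\]
This is a probability density on $p^s\ZZ_p$, and it does not increase with $|x|$. Put $K_s(\infty)=0$. By Lemma~\ref{lem:F}(3), the integral
\[
I_s=\int_{|t|=|2p^j|}K_s\Big(\frac{F(t)}{tF'(t)}\Big)\frac{dt}{|t|}
\]
tends almost surely to the number of zeros in question, as $s\to\infty$.

By Weierstrass preparation, $|tF'/F|\le\max(1,\max_\zeta|t|/|t-\zeta|)$, where $\zeta$ runs over the zeros counted by $\bar N(F)$. This remains true if each $\zeta$ is replaced by a nearest point of $\QQ_p$. Hence $I_s\le\bar N(F)$, and $Z_j=\lim\Ex[I_s]$ by dominated convergence.

The joint law of the $tU_i$ depends only on $|t|$. So, with $t=2p^j$, Fubini's theorem gives
\[
\Ex[I_s]=\kappa\int_{|\beta|>p^{-s}}\Ex\big[v(F(t))-v(F(t)+\beta tF'(t))\big]\frac{d\beta}{|\beta|^2}.
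\]
Now $F(t)+\beta tF'(t)=\sum c_i(1+\beta tU_i)e^{tU_i}$. If $v(1+\beta)<j$, its mean valuation is $\lambda_{j+v(1+\beta)}$ by Lemma~\ref{lem:mult}. In particular the integrand vanishes when $|1+\beta|=1$. For $m\ne j$, the set where $v(1+\beta)=m-j$ has mass $(1-p^{-1})p^{-|m-j|}$ under $d\beta/|\beta|^2$. On the remaining ball $v(1+\beta)\ge j$, of mass $p^{-j}$, substitute $-1/\beta=1+p^jz$. Then $(1+\beta tu)e^{tu}=-\beta\,y_{j,z}(u)$, which gives the last term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
We have $\Ex[N(F)]=\one_{S=0}+\sum_{j\geq1}Z_j$.

Suppose that $S\ne0$. Subtract $v(S)$ from every $\lambda_m$ and $\lambda_j^*$. This changes neither $Z_j$ nor \eqref{eq:valuations}, and now $\lambda_m=0$ for large $m$, so we may rearrange $\sum_jZ_j/\kappa$. For $m\ge1$, the terms with $j=m$, $j>m$ and $m/2<j<m$ give $\lambda_m$ the coefficient
\[
\frac2p-\frac1p-\Big(\frac1p-p^{-\lceil m/2\rceil}\Big)=p^{-\lceil m/2\rceil}.
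\]
For $m\le0$ the coefficient is $-p^{m-1}$. This is \eqref{eq:valuations}.

If $S=0$, then $\lambda_m=m+\lambda_0$, and so $Z_j=\kappa p^{-j}(\frac1{p-1}+\lambda_{2j}-\lambda_j^*)$. In this case \eqref{eq:valuations} reduces to the identity $\kappa^{-1}+(p-1)^{-2}=\sum_{j\ge1}(3j-2)p^{-j}$.

To pass to $\Lambda_n$, note that
\begin{equation}\label{eq:gamma}
\int_{|a|\le p^d}(1-\psi(ax))\frac{da}{|a|}=\gamma(d-v(x)),\qquad
\gamma(d)=\begin{cases}0,&d\le0,\\ p^{-1}+(1-p^{-1})d,&d\ge1.\end{cases}
\end{equation}
Hence, if $v(X)$ and $v(X')$ are integrable,
\[
\Ex[v(X)-v(X')]=\frac p{p-1}\lim_{d\to\infty}\int_{|a|\le p^d}\Ex[\psi(aX)-\psi(aX')]\frac{da}{|a|}.
\]
Apply this to the $j$-th term of \eqref{eq:valuations}. The resulting integrand is bounded, vanishes for $|a|\le p^{1-j}$, and is $O(p^j|a|^{-1/2})$ by \eqref{eq:decay}. So its absolute value has integral $O(j)$, uniformly in the $c_i$. We may therefore take $c_i=\xi_i\omega^i$, average over the $\xi_i$ under the integral, and sum over $\omega$. By independence this gives \eqref{eq:Lambda}.
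\end{proof}

\section{Random walks on $\ZZ_p[[T]]$}\label{sec:walk}

Put $T=e^t-1$ and $\cO=\ZZ_p[[T]]\subset\cA$. Then $e^{ut}=(1+T)^u\in\cO$ for $u\in\ZZ_p$. Let $\cM_m$ be the ideal $T(p,T)^m$. Its elements are $p^{-m}/q$-perturbations. Write $E_h=e^{ht}-1$. By induction, $E_h\in\cM_m$ whenever $p^m\mid h$.

Let $H$ be a Haar random element of $\cO$, independent of everything else. For fixed $A\in\cA$ and $h\geq1$ define
\[
\Phi_h(A)=\Ex[N(A+E_hH)].
\]
For each $t\in q\ZZ_p$, the value $H'(t)$ is uniform on $\ZZ_p$. So \eqref{eq:area}, applied with $V=H(0)$, gives
\begin{equation}\label{eq:Phi}
\Phi_h(A)=\one_{A(0)=0}+\int_{q\ZZ_p}\one_{|(A/E_h)(t)|\le1}\,W\big((A/E_h)'(t)\big)\,dt .
\end{equation}
The derivative of $A+E_hH$ at $0$ is $A'(0)+hH(0)$. So by \eqref{eq:strassman},
\begin{equation}\label{eq:Phitail}
\Pr\Big(N(A+E_hH)>3\log_p\frac{q\max(1,\|A\|)}{|h|}+3i\Big)\le p^{-i}\qquad(i=0,1,\dots).
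\end{equation}

Let $I\subset\{0,\dots,n-1\}$ omit at most $\sqrt n$ indices. Let $(\eta_i)_{i\in I}$ be i.i.d.\ in $\ZZ_p$, and let $\sigma$ be the probability that two of them are incongruent modulo $p$. Assume that $\sigma\ge\ell^4/n$. We study
\[
g=\sum_{i\in I}\eta_i\omega^ie^{u_it},
\]
where either $u_i=i$ for all $i$, or $u_i=U_i$ for all $i$.

\begin{prop}\label{prop:dense}
Let $D\in\cA$ be fixed with $\|D\|\le n$. Then
\[
\Ex[N_L(D+g)]=\Ex[\Phi_w(D+g)]+O(\ell^4/n),
\]
and the main term is the same for both choices of exponents.
\end{prop}

Let $k$ be the largest integer with $wp^k\le n/4$. Let $j_0$ be the least integer with $p^{j_0-1}\ge k$, and put $h_0=wp^{j_0}\asymp\ell$. We need mixing at two scales: along a small ideal with high precision, and along a large ideal with low precision.

\begin{lem}\label{lem:mix}
Let $(h,m)$ be $(h_0,k)$ or $(w,j_0+3)$. Modulo $\cM_m$, the laws of $g$ and $g+E_hH$ are at total variation distance $O(n^{-2})$.
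\end{lem}

\begin{proof}
Let $\cI_h$ be the image of $E_h\cO$ in $\cO/\cM_m$. It has at most $p^{m^2}$ elements and is killed by $p^m$ and $T^m$. Given a function $\varphi$ on $\cO/\cM_m$ with $|\varphi|\le1$, expand it over the characters of $\cI_h$ as $\varphi=\sum_\chi\varphi_\chi$. Here $|\varphi_\chi|\le1$, and $\varphi_\chi(A+x)=\chi(x)\varphi_\chi(A)$ for $x\in\cI_h$. Then $\Ex[\varphi(g+E_hH)]=\Ex[\varphi_1(g)]$, so we must bound $\Ex[\varphi_\chi(g)]$ for $\chi\ne1$.

We first find a multiple $h'\le n/4$ of $h$ such that $\chi$ is non-trivial on $\cI_{h'}$ and has order at most $Q$ there, with $Q=p$ in the first case and $Q=p^m\ll\ell$ in the second. In the second case take $h'=w$. In the first case $\cI_{wp^k}=0$, so we can take $h'=wp^j$ with $j\ge j_0$ maximal such that $\chi$ is non-trivial on $\cI_{h'}$. For $1\le i<k$ we have $v\big(\binom{h'}i\big)\ge j_0-v(i)\ge2$, so $E_{h'}\in(p^2,T^k)$. Hence
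\[
E_{ph'}/E_{h'}=\sum_{i<p}(1+E_{h'})^i\equiv p\pmod{(p^2,T^k)} .
\]
Thus $p\cI_{h'}=\cI_{ph'}$, on which $\chi$ is trivial.

Call $u\in\ZZ_p$ \emph{active} if $\chi(e^{ut}E_{h'})\ne1$. For any $u$, the elements $(1+T)^u,\dots,(1+T)^{u+m-1}$ span $\cO/(T^m)$ over $\ZZ_p$. So one of $u,\dots,u+m-1$ is active.

Next we construct independent random elements $x_i\in\cI_{h'}$ such that adding any fixed subfamily of them to $g$ preserves the law of $g$, and such that
\begin{equation}\label{eq:many}
\sum_i\Pr(\chi(x_i)\ne1)\gg\sigma n/m .
\end{equation}
Suppose that $u_i=i$. There are $\gg n/m$ pairs $\{i,i+h'\}\subset I$ with $i$ active, and we can choose a third of them to be disjoint. Swapping $\eta_i$ and $\eta_{i+h'}$ adds $x_i=(\eta_i-\eta_{i+h'})\omega^ie^{it}E_{h'}$ to $g$. We have $\chi(x_i)\ne1$ whenever $\eta_i-\eta_{i+h'}$ is a unit, which gives \eqref{eq:many}.

Suppose that $u_i=U_i$. Replacing $U_i$ by $U_i+h'$ adds $x_i=\eta_i\omega^ie^{U_it}E_{h'}$ to $g$. The variable $\eta_i$ is a unit with probability at least $\sigma/2$. Since $U_i$ has the law of $i+2V$, we have $\sum_{i\in I}\Pr(U_i\text{ is active})\gg n/m$. Again \eqref{eq:many} follows.

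Averaging over all subfamilies, we obtain for some $c>0$
\[
|\Ex[\varphi_\chi(g)]|=\Big|\Ex\Big[\varphi_\chi(g)\prod_i\frac{1+\chi(x_i)}2\Big]\Big|
\le\prod_i\Big(1-\frac{\Pr(\chi(x_i)\neq1)}{Q^2}\Big)\le\exp\Big(-\frac{c\,\ell^4}{mQ^2}\Big).
\]
In both cases, $p^{m^2}$ times this bound is $O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Consider $D+g+E_{h_0}H$ and condition on everything but $H(0)$. After multiplication by the unit $h_0t/E_{h_0}$, it becomes $A+h_0H(0)t$ with $A$ fixed and $\|A\|\le n$. The variable $h_0H(0)$ has density $O(\ell)$. So by Lemma~\ref{lem:sard}, the series is $p^{-k}$-stable with probability $1-O(\ell^3/n)$.

By the first case of Lemma~\ref{lem:mix}, it can be coupled with a copy of $D+g$ so that the difference lies in $\cM_k$ with probability $1-O(n^{-2})$. Using \eqref{eq:Phitail} to remove the truncation, we get
\[
\Ex[N_L(D+g)]=\Ex[\Phi_{h_0}(D+g)]+O(\ell^4/n).
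\]

If $B\in\cM_{j_0+3}$, then $B/E_{h_0}$ and its derivative map $q\ZZ_p$ into $\ZZ_p$. So by \eqref{eq:Phi}, $\Phi_{h_0}(D+g)$ depends only on $g$ modulo $\cM_{j_0+3}$. It is $O(\ell)$ by \eqref{eq:Phitail}. By the second case of Lemma~\ref{lem:mix}, we may add an independent Haar element of $E_w\cO$ to $g$ at a cost of $O(\ell/n^2)$. Since $E_{h_0}\cO\subset E_w\cO$, this turns the main term into $\Ex[\Phi_w(D+g)]$.

Finally, $\Phi_w$ is invariant under translation by $E_w\cO$, and $e^{U_it}-e^{it}\in E_w\cO$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

By Proposition~\ref{prop:model} and Lemma~\ref{lem:F}(1) we have $\Lambda_n=O(1)$, so we may indeed assume that $n$ is large. By the same results and \eqref{eq:trunc}, it suffices to prove for each $\omega$ that
\begin{equation}\label{eq:goal}
\Ex[N_L(f_\omega)]=\Ex[N_L(F_\omega)]+O(\ell^{11}/n).
\end{equation}
Multiplying $F_\omega$ by $e^{(n-U_n)t}$ preserves its zeros, its stability, and the joint law of its first $n$ exponents. So in this section we take $U_n=n$.

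\subsection*{The threshold}
Let $r_0$ be the least of $1,p,p^2,\dots$ with $\Pr(|\xi|>r_0)\le\ell^4/n$. Let $\rho$ be the largest of $r_0,r_0/p,\dots,r_0/p^{k-1}$ with $\Pr(|\xi|=\rho)\ge\ell^4/n$. If there is none, let $\rho=r_0/p^k$. Put
\[
J=\{i<n:|\xi_i|>\rho\},\qquad\theta=\Pr(|\xi|>\rho)\le(k+1)\ell^4/n,\qquad r=\max\big(r_0,\max_{i\in J}|\xi_i|\big).
\]
By Markov's inequality for $(\#J)^2$, we have $\#J\le\sqrt n$ with probability $1-O(\ell^{10}/n)$. By the minimality of $r_0$, we have $r=\max_{i\le n}|\xi_i|$ with probability at least $1-e^{-\ell^4}$. We pass from $f_\omega$ to $F_\omega$ through
\[
G=\sum_{i\in J\cup\{n\}}\xi_i\omega^ie^{it}+\sum_{i\in I}\xi_i\omega^ie^{U_it},\qquad I=\{0,\dots,n-1\}\setminus J .
\]

\subsection*{The small coefficients}
Condition on $J$ and $(\xi_i)_{i\in J}$, and assume that $\#J\le\sqrt n$. If $\rho\le rp^{-k}$, then $f_\omega-G$ is an $rp^{-k}$-perturbation.

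Otherwise $\rho>r_0p^{-k}$, so $\Pr(|\xi|=\rho)\ge\ell^4/n$. Choose $\varrho\in\QQ_p$ with $|\varrho|=\rho$. The variables $\eta_i=\xi_i/\varrho$, $i\in I$, are conditionally i.i.d.\ in $\ZZ_p$. Each avoids the zero class modulo $p$ with probability at least $\ell^4/n$, and any given non-zero class with probability at least $\tau-\theta\ge\ell^4/n$. Hence $\sigma\ge\ell^4/n$. The first sum in $G$, divided by $\varrho$, has norm at most $r/\rho\le n$. So Proposition~\ref{prop:dense} applies to both $f_\omega/\varrho$ and $G/\varrho$, with the same main term.

The two cases together give
\begin{equation}\label{eq:step1}
\big|\Ex[N_L(f_\omega)]-\Ex[N_L(G)]\big|\ll\ell^{11}/n+L\,\Pr(G\text{ is not }rp^{-k}\text{-stable}).
\end{equation}

\subsection*{The large coefficients}
Split $\{0,\dots,n-1\}$ into classes modulo $w$. Cut each class according to the base $p$ expansion of its size. This gives $O(\ell)$ \emph{blocks}, each an arithmetic progression with difference $w$ whose length is a power of $p$.

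If $i$ lies in a block $B$ of length $p^j$, let $\bar U_i$ be the unique element of $B$ congruent to $U_i$ modulo $wp^j\ZZ_p$. It is uniform on $B$, and $|U_i-\bar U_i|\le1/\#B$. Let $\bar F$ be obtained from $F_\omega$ by replacing $U_i$ with $\bar U_i$ for $i\in J$.

Let $\pi$ be an independent uniform permutation preserving each block. Within a block, $\omega^i$ is constant and the pairs $(\xi_i,U_i)$ are i.i.d. So the law of $(G,r)$ does not change if we replace $e^{it}$ by $e^{\pi(i)t}$ for $i\in J$. Given the $\xi_i$, the vector $(\pi(i))_{i\in J}$ has the law of $(\bar U_i)_{i\in J}$ conditioned to have distinct entries. Hence the total variation distance between the laws of $(G,r)$ and $(\bar F,r)$ is at most
\begin{equation}\label{eq:step2}
\sum_B\binom{\#B}2\frac{\theta^2}{\#B}\le n\theta^2\ll\ell^{10}/n .
\end{equation}

Let $\delta$ be the maximum of $p^{-k}$ and the numbers $1/\#B$, over the blocks that meet $J$. It is a function of the $\xi_i$, and $\Ex[\delta]\le p^{-k}+\sum_B\theta\ll\ell^6/n$. The difference $\bar F-F_\omega$ is an $r\delta$-perturbation. By Lemma~\ref{lem:F}(2), applied conditionally on the $\xi_i$, the series $F_\omega$ is $r\delta$-stable with probability $1-O(\ell^8/n)$. In that event $N(\bar F)=N(F_\omega)$, and $\bar F$ is $rp^{-k}$-stable.

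By \eqref{eq:step2}, it follows that $\Ex[N_L(G)]=\Ex[N_L(F_\omega)]+O(\ell^{11}/n)$, and that the probability in \eqref{eq:step1} is $O(\ell^{10}/n)$. This proves \eqref{eq:goal} and Theorem~\ref{thm:main}. \qed

\section{Bounded coefficients}\label{sec:bounded}

In this section implied constants may depend on the law of $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $h=wp^j$. In the coordinate $X=\omega e^t$ we have
\[
D_{n+h}-D_n=\varrho^{-1}X^n\big(E_h+bE_h/(\omega e^t-1)\big).
\]
Its norm tends to $0$ as $j\to\infty$, uniformly in $n$. So $\Pi_n$ is periodic.

Write $\xi_i=b+\varrho\eta_i$, so that the $\eta_i$ satisfy \eqref{eq:H}. Fix $\omega$ and put $D(t)=D_n(\omega e^t)$, so that $\|D\|=O(1)$. For $x\in\ZZ_p^w$ let $A_x=D+\sum_{i<w}x_i\omega^ie^{it}$. Let $Y\in\ZZ_p^w$ be the vector of sums of the $\eta_i$ over the classes of $i$ modulo $w$. Then $f_\omega/\varrho-A_Y\in E_w\cO$. By \eqref{eq:trunc} and Proposition~\ref{prop:dense},
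\begin{equation}\label{eq:bdd}
\Ex[N(f_\omega)]=\Ex[\Phi_w(A_Y)]+O(\ell^4/n).
\end{equation}
If $x$ is Haar distributed, then $A_x+E_wH$ has the law of $D+H$. By \eqref{eq:area}, the Haar mean of $\Phi_w(A_x)$ is therefore $\int_{q\ZZ_p}\one_{|D|\le1}W(D')\,dt$. These integrals sum over $\omega$ to $\Pi_n$. It remains to compare $Y$ with a Haar vector.

Write $A_x/E_w=s/t+B(t)$, where $s=A_x(0)/w$ and $B\in\cA$. Both are affine in $x$. So there are $K\ge q$ and $m$, independent of $n$, such that $|s|\le K$ and $\|B\|_0\le K/q$, and such that the values of $B$ and $B'$ modulo $\ZZ_p$ depend only on $x\bmod p^m$. By \eqref{eq:Phi}, $\Phi_w(A_x)$ equals
\[
\varphi_B(s)=\one_{s=0}+\int_{q\ZZ_p}\one_{|s/t+B(t)|\le1}\,W\big(B'(t)-s/t^2\big)\,dt,
\]
which is $O(1)$ by \eqref{eq:Phitail}. We claim that
\begin{equation}\label{eq:holder}
\varphi_B(s')=\varphi_B(s)\ \text{ if }|s'-s|\le|s|/K,\qquad\varphi_B(s)-\varphi_B(0)=O(|s|^{1/2}).
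\end{equation}
For the first claim, either $|s/t|>K$ and both indicators vanish, or $s/t\equiv s'/t$ modulo $\ZZ_p$. Likewise, either $|s/t^2|>K$ and both values of $W$ equal $|s/t^2|$, or $s/t^2\equiv s'/t^2$ modulo $\ZZ_p$.

For the second claim we may take $0<|s|\le K^{-2}$. The integrands for $s$ and for $0$ agree when $|t|^2\ge|s|$. The set $|t|^2<|s|$ has measure at most $|s|^{1/2}$. On it $B(t)\equiv B(0)$ modulo $\ZZ_p$, and $W(B'-s/t^2)=|s/t^2|+O(1)$. Substituting $z=s/t$, we find that its contribution to $\varphi_B(s)$ is
\[
\operatorname{meas}\{z:|z+B(0)|\le1,\ |z|>|s|^{1/2}\}+O(|s|^{1/2})=1+O(|s|^{1/2}).
\]
This matches the term $\one_{s=0}$ of $\varphi_B(0)$, and proves \eqref{eq:holder}.

For $l\ge m$ let $\Gamma_l=\{x\in p^m\ZZ_p^w:p^l\mid\sum x_i\omega^i\}$, a subgroup of index $\asymp p^l$. By \eqref{eq:holder}, the function $x\mapsto\Phi_w(A_x)$ is a sum, over $l\ge m$, of $O(1)$ indicators of cosets of $\Gamma_l$ with coefficients $O(p^{-l/2})$. The characters trivial on $\Gamma_l$ are given by vectors in $(p^{-l}\ZZ_p/\ZZ_p)^w$, and each is determined by any one of its coordinates up to $O(1)$ choices. So the probability that $Y$ lies in a given coset differs from the Haar measure of the coset by
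\[
\ll p^{-l}\sum_{0\ne\alpha\in p^{-l}\ZZ_p/\ZZ_p}|\Ex[\psi(\alpha\eta_0)]|^{\lfloor n/w\rfloor}.
\]
Let $u$ be $\eta_0-\eta_1$ conditioned on being a unit, an event of probability $\sigma>0$. Let $\langle\cdot\rangle$ be the distance to $0$ in $\QQ_p/\ZZ_p\subset\RR/\ZZ$. Then $|\Ex[\psi(\alpha\eta_0)]|^2\le\exp(-8\sigma\Ex[\langle\alpha u\rangle^2])$. Apply Jensen's inequality, and note that multiplication by $u$ permutes the $\alpha$. The last sum is then at most $2\sum_{i\ge1}\exp(-cni^2p^{-2l})$ for some $c>0$. So the total error is
\[
\ll\sum_{i\ge1}\sum_lp^{-3l/2}\exp(-cni^2p^{-2l})\ll\sum_{i\ge1}(ni^2)^{-3/4}\ll n^{-3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In (1) all roots are units, and $2D_n=1+X+\dots+X^n$. For $x\in\ZZ_2^\times$ we have $2D_n(x)\equiv n+1$ and $2D_n'(x)\equiv n(n+1)/2$ modulo $2$. So $\Pi_n$ is $0$ for even $n$. It is $\frac12\cdot2$ for $n\equiv1$, and $\frac12\cdot\frac23$ for $n\equiv3\pmod4$.

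In (2) take $b=0$ and $\varrho=1$. Since $E_w\cO=T\cO$, we may replace $A_Y$ in \eqref{eq:bdd} by the constant $f(\omega)$. If $s=v(f(\omega))$ is finite, then \eqref{eq:Phi} gives
\[
\Phi_w(f(\omega))=(1-p^{-1})\Big(\frac p{p+1}\sum_{1\le j\le s/2}p^{-j}+\sum_{s/2<j\le s}p^{j-s}\Big)=\phi(s).
\]
Also $\Phi_w(0)=1+1/(p+1)=\phi(\infty)$.
\end{proof}

\section{Unbounded coefficients}\label{sec:unbounded}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
We first settle the equivalence for bounded $\xi$, in the notation of Theorem~\ref{thm:bounded}. Some $p^m\xi$ with $m\geq0$ satisfies \eqref{eq:H} exactly when $|\varrho|\ge\max(1,|b|)$, and then $\Pi_n=(p-1)/(p+1)$. Suppose that $|\varrho|<\max(1,|b|)$, and let $x$ be a unit. If $|b|\le1$ and $p(p-1)\mid n$, then $f(x)\equiv x^n\pmod p$. If $|b|>1$ and $p(p-1)\mid n-1$, then $f(x)/b\equiv1\pmod p$. So $f$ has no unit roots for infinitely many $n$.

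Now let $\xi$ be unbounded. Then $\tau>0$, and by Theorem~\ref{thm:main} it remains to show that $\Lambda_n$ has no limit. The idea is that the low frequencies in \eqref{eq:Lambda} give a non-constant entire function of small exponential type, while the high frequencies decay too fast to cancel it.

In this proof $k$ is a free index, and $P_k=\Pr(|\xi|>p^k)>0$. Since $p^{2k}P_k\to0$, there are infinitely many $k$ with
\begin{equation}\label{eq:record}
P_{k-l}\ge p^{2l}P_k\qquad(0\le l\le k).
\end{equation}
We let $k\to\infty$ through such values. For real $x\ge1$ we take $n$ divisible by $w$ with $nP_k\to x$.

Put $\tilde y_1=y_0$, and $\tilde y_j(u)=u+p^{j-1}/2$ for $j\ge2$. Then $\tilde y_j$ is a constant multiple of $y_{1-j}$. By \eqref{eq:valuations}, using it in place of $y_{1-j}$ changes $\Lambda_n$ by a constant independent of $n$, and we do so. Now each of the four functions $y$ in the $j$-th term maps $\ZZ_p$ to $\ZZ_p$ and satisfies \eqref{eq:decay}. Three of them take only unit values. The value $\tilde y_j(V)$ is a unit with probability at least $1-1/p$, with equality for $j\ge2$. For $|a|\le1$, the product in \eqref{eq:Psi} is
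\begin{equation}\label{eq:product}
\prod_{i<w}(1-\eps_i)^{n/w},\qquad\eps_i=\Ex\big[1-\psi(a\omega^i\xi\,y(U_i))\big].
\end{equation}
Note that the average of the laws of $U_0,\dots,U_{w-1}$ is the law of $V$.

\emph{High frequencies.} Let $|a|=p^{l-k}$ with $1\le l\le k$. If $p^{k-l}<|\xi|\le p^k$ and $y(U_i)$ is a unit, then the value of $\psi$ in \eqref{eq:product} is a non-trivial $p^l$-th root of unity. Its real part is at most $1-8p^{-2l}$. So by \eqref{eq:record},
\[
\frac1w\sum_{i<w}\operatorname{Re}\eps_i\ge8p^{-2l}(1-p^{-1})(P_{k-l}-P_k)\ge3P_k .
\]
By Cauchy--Schwarz, $|\eps_i|^2\le2P_{k-l}\operatorname{Re}\eps_i$. Hence for fixed $l$ the product \eqref{eq:product} has modulus at most $e^{-3x}+o(1)$.

We also need a bound valid for all $l\ge1$. Let $r=\max_{i\le n}|\xi_i|\ge1$. Conditioning on the $\xi_i$ and using \eqref{eq:decay}, we bound the product in \eqref{eq:Psi} by $O(p^{j-l/2}\,\Ex[(p^k/r)^{1/2}])$. This expectation is $O(1)$, because $\Pr(r\le p^{k-i})\le\exp(-nP_kp^{2i})$ for $0\le i\le k$. By dominated convergence, the contribution of $|a|>p^{-k}$ to $\Lambda_n$ has, in absolute value, upper limit
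\begin{equation}\label{eq:high}
\ll\sum_{j\ge1}p^{-j}\sum_{l\ge1}\min(e^{-3x},p^{j-l/2})\ll xe^{-3x}.
\end{equation}

\emph{Low frequencies.} For $|a|\le p^{-k}$ we have $|\eps_i|\le2P_k$. Define $\Theta_k(x)$, for $x\in\CC$, as the contribution of these $a$ to $\Lambda_n$, with $n$ replaced by $x/P_k$ in \eqref{eq:product}. Put $\eps_*=\Pr(|a\xi|>1)\le P_k$. By \eqref{eq:decay},
\[
\int_{|a|\le p^{-k}}|\eps_i-\eps_*|\frac{da}{|a|}
\ll\Ex\Big[\one_{|\xi|>p^k}\int_{|a\xi|>1}\min(1,p^j|a\xi|^{-1/2})\frac{da}{|a|}\Big]\ll jP_k .
\]
The four signs in \eqref{eq:Lambda} sum to zero, so we may subtract $(1-\eps_*)^{x/P_k}$ from every product. It follows that $\Theta_k$ is entire and $|\Theta_k(x)|\ll|x|e^{(2+o(1))|x|}$.

Moreover, $\log(1-\eps_i)-\log(1-\eps_*)=-(\eps_i-\eps_*)(1+O(P_k))$. With $d=-k-v(\xi)$, equation \eqref{eq:gamma} therefore gives
\[
\Theta_k'(0)=-\frac{wp(p-1)}{(p+1)P_k}\sum_{j\ge1}p^{-j}\,\Ex\big[\gamma(d)-\gamma\big(d-v(\tilde y_j(V))\big)\big]+O(P_k).
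\]
The differences are non-negative. For $j=2$ the difference is at least $1/2$ on an event of probability $P_k/p$. So $\Theta_k'(0)$ stays bounded away from $0$. By Montel's theorem, a subsequence of the $\Theta_k$ converges locally uniformly to a non-constant entire function $\Theta$ of exponential type at most $2$.

\emph{Conclusion.} Suppose that $\Lambda_n$ converges. By \eqref{eq:high}, there is a constant $c$ with $\Theta(x)-c=O(xe^{-3x})$ for $x\ge1$. The Laplace transform $\int_0^\infty(\Theta(x)-c)e^{-sx}dx$ is then holomorphic for $\operatorname{Re}s>-3$. Termwise integration of the Taylor series continues it to $|s|>2$, and shows that it vanishes at infinity. By Liouville's theorem it is zero. So $\Theta=c$, a contradiction.
\end{proof}

\appendix
\section{The error term in Theorem~\ref{thm:main}}\label{app}

We show that the error can be $\gg1/n$. The example is a sparse polynomial with Haar coefficients, a model studied for fixed exponents in \cite{BKL22}. Let $p$ be odd, let $n$ be a power of $p$, and let $|\varrho|=n^2$. Let $\xi$ be uniform on $\varrho\ZZ_p$ with probability $1/n$, and $0$ otherwise. Then $\tau\ge1/2$. Put $J=\{i<n:\xi_i\ne0\}$. If $J$ is empty, neither $f_\omega$ nor $F_\omega$ has zeros.

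Condition on a non-empty $J$, pick $i_0\in J$, and fix exponents $u_i\in\ZZ_p$. Divide $\sum\xi_i\omega^ie^{u_it}$ by $\varrho\,\omega^{i_0}e^{u_{i_0}t}$ and apply \eqref{eq:area} with $V=\xi_{i_0}/\varrho$. The term $i=n$ contributes at most $n^{-2}$ to the absolute value of the derivative. The rest of the derivative is uniform on the ball about $0$ of radius $\operatorname{diam}\{u_i:i\in J\}$, the diameter being $p$-adic. So the expected number of zeros is $\operatorname{diam}\{u_i:i\in J\}/(p+1)+O(n^{-2})$. By Proposition~\ref{prop:model},
\[
\Ex[C_{\ZZ_p^\times}(f)]-\Lambda_n=\frac{p-1}{p+1}\,\Ex\big[\operatorname{diam}J-\operatorname{diam}\{U_i:i\in J\}\big]+O(n^{-2}).
\]
Given $\#J=m\ge2$, we have for each $j\ge1$
\[
\Pr(\operatorname{diam}J\le p^{-j})\le p^{-j(m-1)}=\Pr(\operatorname{diam}\{U_i:i\in J\}\le p^{-j}).
\]
For $m=2$ and $j=1$ the two sides differ by $(p-1)/(p(n-1))$. Since $\Pr(\#J=2)\gg1$, we conclude that $\Ex[C_{\ZZ_p^\times}(f)]-\Lambda_n\gg1/n$.

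\end{document}
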